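# Superpolynomial orbits on nilmanifolds are Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a(n)=n^{\log^c n}$ with $0<c<1/2$. Ferré Moragues and Koutsogiannis proved that circle rotations sampled at the times $\lfloor a(n)\rfloor$ have Bernoulli Furstenberg systems. They asked for the extension to nilsystems, which was open even for the skew shift. We prove it for every point of every nilsystem, in short intervals, and for a wider range of growth rates. The main tool is an equidistribution theorem for polynomial orbits of length $N$ and degree almost $\sqrt{\log N}$. We also extend the pointwise ergodic theorem of Daskalakis, Mirek and Wierdl along $\lfloor a(n)\rfloor$ from $c<1/7$ to $c<1/2$.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $a_c(t)=t^{\log^c t}$. Call a sequence $(y_n)$ in a compact metric space *Bernoulli with law $m$* if, for every $r$, the tuples $(y_{n+1},\dots,y_{n+r})$ are equidistributed for $m^{\otimes r}$. Equivalently, $(y_n)$ has a unique Furstenberg system, namely the shift with measure $m^{\otimes\mathbb Z}$.

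A *nilsystem* is a translation on a compact quotient $G/\Gamma$ of a nilpotent Lie group by a discrete subgroup. A *nilflow* is the action of a one-parameter subgroup on such a quotient. In both cases every orbit closure carries a unique invariant probability measure [AGH, L].

### Previous results

* Karatsuba [Ka] proved that $a_c(n)$ is equidistributed modulo 1 for $0<c<1/2$. Brüdern and Perelli [BP] gave estimates uniform in the frequency.
* Frantzikinakis [F2] proved joint ergodicity on ergodic nilsystems for sequences $\lfloor a_{c_i}(n)\rfloor$ with distinct $c_i\in(0,1/2)$. This concerns mean convergence and does not describe individual orbits.
* Ferré Moragues and Koutsogiannis [FK, Theorem 1.1] proved that $e(a_c(n))$ and $e(\alpha\lfloor a_c(n)\rfloor)$ are Bernoulli for $0<c<1/2$. Their Conjecture 1.6 asserts that $f(T^{\lfloor a_c(n)\rfloor}x)$ is Bernoulli for almost every $x$, for every measure preserving system and every $f\in L^\infty$. They pose the case of nilsystems as a problem, and note that it is open for $(x,y)\mapsto(x+\alpha,y+x)$.
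* Daskalakis, Mirek and Wierdl [DMW] proved the pointwise ergodic theorem along $\lfloor a_c(n)\rfloor$ in $L^p$, $p>1$, for $0<c<1/7$. Their parameter is our $1+c$.

The equidistribution theorems on nilmanifolds in [L, GT, F1] concern polynomials of fixed degree and functions of polynomial growth. They rest on repeated van der Corput differencing. The failure of this method is a known obstacle for superpolynomial sequences [FK; Ku, §3.7].

### New results

Call $A(t)=t^{K(\log t)}$ *regular*, with *exponent* $K$, if $K$ is holomorphic on a half-plane $\operatorname{Re}w>w_0$, is real on the real axis, and satisfies
$$K(w)=o\Big(\frac{|w|^{1/2}}{\log |w|}\Big)\quad(|w|\to\infty),\qquad \liminf_{w\to+\infty}wK'(w)>0 .$$
The second condition forces $K(w)\to\infty$ on the real axis. Examples are $a_c$ for $0<c<1/2$, the slower function $t^{\log\log t}$, and $t^{\sqrt{\log t}/(\log\log t)^2}$, which is faster than all these $a_c$. Finitely many undefined terms of a sequence may be given arbitrary values.

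**Theorem A.** *Let $A_1,\dots,A_r$ be regular, and suppose that any two of their exponents are either equal or have difference tending to $\pm\infty$. Let $a_i(t)=A_i(\beta_it+h_i)$, where $\beta_i>0$, $h_i\in\mathbb R$, and the triples $(A_i,\beta_i,h_i)$ are distinct. Let $(X_i,T_i)$ be nilsystems, let $x_i\in X_i$, and let $m_i$ be the invariant probability measure on the orbit closure of $x_i$. Then for all $f_i\in C(X_i)$ and every fixed $D\ge1$,*
$$\frac1L\sum_{M\le n<M+L}\ \prod_{i=1}^r f_i\big(T_i^{\lfloor a_i(n)\rfloor}x_i\big)\longrightarrow\prod_{i=1}^r\int f_i\,dm_i\qquad(L\to\infty),$$
*uniformly for $1\le M\le L^D$. The same holds for nilflows, with $a_i(n)$ in place of $\lfloor a_i(n)\rfloor$.*

*In particular, $(T^{\lfloor A(n)\rfloor}x)_n$ is Bernoulli for every regular $A$ and every point $x$ of every nilsystem.*

Theorem 1.1 of [FK] is the case $A=a_c$ on the circle. Here are some further consequences.

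* Let $p$ be a real polynomial with an irrational nonconstant coefficient. Then $p(\lfloor A(n)\rfloor)\bmod 1$ is Bernoulli with Lebesgue law, since $p(m)$ is a coordinate of an orbit of a unipotent affine map.
* Let $f$ be continuous with mean zero on the orbit closure of $x$. Then $f(T^{\lfloor A(n)\rfloor}x)$ is orthogonal to every sequence arising from a topological system of zero entropy, by disjointness [Fu].
* The same sequence is orthogonal to every bounded multiplicative function. This follows from Kátai's criterion [Kt] and Theorem A for $A(pt),A(qt)$.

**Theorem B.** *Let $0<c<1/2$ and $t_n=\lfloor a_c(n)\rfloor$. Let $T$ be an invertible measure preserving transformation of a standard probability space $(X,\mu)$.*

1. *For $p>1$ and $f\in L^p(\mu)$, the averages $\frac1N\sum_{n\le N}f(T^{t_n}x)$ converge almost everywhere to the same limit as the Birkhoff averages.*
2. *Suppose that $T$ is ergodic and that its Pinsker factor is an inverse limit of nilsystems. Then for $f\in L^\infty(\mu)$ and almost every $x$, the sequence $f(T^{t_n}x)$ is Bernoulli with law $f_*\mu$.*

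By ergodic decomposition, part 2 proves Conjecture 1.6 of [FK] for all nilsystems.

To state the main tool, let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Let $m_X$ be the Haar probability measure on $X=G/\Gamma$. A map $g:\mathbb R\to G$ is *polynomial of degree $\le k$* if $\log g$ is. A *horizontal character* is a continuous homomorphism $\chi:G\to\mathbb R$ with $\chi(\Gamma)\subset\mathbb Z$. Put $\Delta_qP(t)=P(t+q)-P(t)$. Given $k$ and $N$, call a polynomial *$Q$-flat* if it equals $I+R$, where $I,R$ are real polynomials of degree $\le k$, $I(\mathbb Z)\subset\mathbb Z$, and $|R|\le Q$ on $[0,N]$.

**Theorem C.** *Let $G$ have step at most $s$, let $F\in C(X)$, and let $\delta>0$. There are a constant $C$ and a finite set $\Xi$ of nonzero horizontal characters with the following property. Let $k\ge2$ and $N\ge3$ be integers such that*
$$Q:=\exp\big(Ck^2\log^2(k\log N)\big)\le N .$$
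*If $g$ is polynomial of degree $\le k$ and*
$$\Big|\frac1N\sum_{0\le n<N}F(g(n)\Gamma)-\int F\,dm_X\Big|\ge\delta,$$
*then $\Delta_{q_1}\cdots\Delta_{q_\nu}(\chi\circ g)$ is $Q$-flat for some $\chi\in\Xi$, some $\nu\le 2^s-1$, and some integers $1\le q_1,\dots,q_\nu\le Q$.*

Neither $C$, nor $\Xi$, nor the bound on $\nu$ depends on $k$. The theorem therefore applies to degrees $k=o(\sqrt{\log N}/\log\log N)$. Up to the factor $\log\log N$, this is the range of Vinogradov's method on the circle.

The proof borrows Ratner's idea [R] that two polynomial orbits separate slowly, so that their separation produces an invariance. We show that a biased orbit admits no such invariance. Two of its time shifts can therefore separate only at a few exceptional times. A pigeonhole argument then gives two shifts that never separate.

The range $c\ge1/2$, and the conjecture of [FK] for arbitrary systems, are not settled here.

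## 2. Two lemmas on nilmanifolds

In Sections 2 and 3, $G$ is connected, simply connected and of step at most $s$. Fix a Euclidean norm on its Lie algebra $\mathfrak g$. We use standard facts about rational subgroups and Mal'cev bases [CG, Chapter 5]. We also use the inequalities of Markov and Chebyshev. For a vector-valued polynomial $R$ of degree $\le d$ and intervals $I\subset J$, they give
$$\sup_I|R'|\le \frac{2d^2}{|I|}\sup_I|R|,\qquad \sup_J|R|\le\Big(\frac{4|J|}{|I|}\Big)^d\sup_I|R|. \tag{1}$$

**Lemma 1.** *Let $\omega>0$, $k\ge2$ and $L\ge sk$. The polynomial maps of degree $\le k$ can be divided into $L^{O_{X,\omega}(k^2)}$ classes with the following property. If $g,g'$ are in one class, there is a polynomial map $\varepsilon$ of degree $\le sk$ such that*
$$g'(h)\Gamma=\varepsilon(h)g(h)\Gamma\quad(h\in\mathbb Z),\qquad |\log\varepsilon(t)|\le\omega\quad(0\le t\le L).$$
*Moreover, $\deg(\chi\circ\varepsilon)\le k$ for every horizontal character $\chi$.*

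*Proof.* Take a Mal'cev basis $V_1,\dots,V_m$ for $\Gamma$ adapted to the lower central series $(\mathfrak g_i)$. Thus $\exp V_l\in\Gamma$, each $\mathfrak h_l=\operatorname{span}(V_l,\dots,V_m)$ is an ideal, and each nonzero $\mathfrak g_i$ is one of these ideals. Let $w_l=\max\{i:V_l\in\mathfrak g_i\}$. Let $\mathcal P$ consist of the maps $\exp(\sum_l p_l(t)V_l)$ with $\deg p_l\le w_lk$. It is a group, by the Baker–Campbell–Hausdorff formula and the inclusions $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$.

Suppose $g_l\in\mathcal P$ takes values in $\exp\mathfrak h_l$. Write the $V_l$-coordinate of $\log g_l$ as $p_l+r_l$, where $r_l$ is integer-valued on $\mathbb Z$ and
$$p_l(t)=\sum_{0\le j\le w_lk}\alpha_{lj}\binom tj,\qquad \alpha_{lj}\in[0,1).$$
Then $g_{l+1}=\exp(-p_lV_l)\,g_l\exp(-r_lV_l)$ lies in $\mathcal P$ and takes values in $\exp\mathfrak h_{l+1}$. Starting from $g_1=g$, we obtain
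$$g(h)\Gamma=\Phi(p(h))\Gamma\quad(h\in\mathbb Z),\qquad \Phi(p)=\exp(p_1V_1)\cdots\exp(p_mV_m).$$

For $g,g'$ put $\varepsilon(t)=\Phi(p'(t))\Phi(p(t))^{-1}$, where $p'$ is the tuple attached to $g'$. Then $\varepsilon\in\mathcal P$, which gives both degree bounds.

The map $(p,p')\mapsto\log(\Phi(p')\Phi(p)^{-1})$ is a fixed polynomial vanishing on the diagonal. For $t\in[0,L]$ and $j\le sk$ we have $|\binom tj|\le L^{sk}$. Hence on $[0,L]$,
$$|\log\varepsilon(t)|\le L^{O(k)}\max_{l,j}|\alpha_{lj}-\alpha'_{lj}|.$$
It suffices to classify each of the $O(k)$ coefficients to precision $L^{-C'k}$, with $C'$ large. ∎

The next lemma rests on a case of the Mautner phenomenon [Mo]. We include a proof.

**Lemma 2.** *Suppose the centre $Z$ of $G$ is one-dimensional, and let $\pi:X\to\bar X=G/Z\Gamma$ be the projection. Let $F\in C(X)$ satisfy $F(zx)=\xi(z)F(x)$ for a nontrivial unitary character $\xi$ of $Z$. Let $\mu$ be a probability measure with $\pi\mu=m_{\bar X}$. If $\mu$ is invariant under some $u\in G\setminus\ker\xi$, then $\int F\,d\mu=0$.*

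*Proof.* This is clear if $u\in Z$, so let $u=\exp Y\notin Z$. The functions in $L^2(m_X)$ that transform by $\xi$ form a unitary representation of $G$. We claim that it has no nonzero $u$-fixed vector.

Suppose otherwise. The group $\exp(\mathbb RY)$ acts on the $u$-fixed vectors through a circle, so it has an eigenvector $\psi\neq0$. Adding a suitable central vector to $Y$ gives a nontrivial one-parameter group fixing $\psi$. Thus the Lie algebra $\mathfrak s$ of the stabilizer of $\psi$ is nonzero. It does not contain the centre, whereas every nonzero ideal does. So the normalizer $\mathfrak n$ of $\mathfrak s$ is a proper subalgebra. By nilpotency there is $W\notin\mathfrak n$ with $[W,\mathfrak n]\subset\mathfrak n$.

For $V\in\mathfrak s$ and $t\in\mathbb R$ put $g_\lambda=\exp(\lambda W)\exp(tV/\lambda)\exp(-\lambda W)$. As $\lambda\to0$,
$$\|g_\lambda\psi-\psi\|\le2\|\exp(\lambda W)\psi-\psi\|\to0,\qquad \log g_\lambda=tV/\lambda+t[W,V]+O(\lambda)\in\mathfrak n .$$
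Thus $g_\lambda$ tends to $\exp(t[W,V])$ in the quotient group $\exp\mathfrak n/\exp\mathfrak s$. It follows that $\exp(t[W,V])$ fixes $\psi$. Hence $[W,\mathfrak s]\subset\mathfrak s$, contradicting $W\notin\mathfrak n$. This proves the claim.

By the mean ergodic theorem, $F_n=\frac1n\sum_{0\le j<n}F\circ u^j$ tends to $0$ in $L^2(m_X)$. Since $|F_n|$ is $Z$-invariant,
$$\Big|\int F\,d\mu\Big|\le\int|F_n|\,d\mu=\int|F_n|\,dm_X\to0.\qquad∎$$

## 3. Proof of Theorem C

We use induction on $s$ and, for fixed $s$, on $\dim G$. For the trivial group there is nothing to prove. Increasing $C$ weakens the assertion. Since $N\ge Q$, we may therefore assume $N$ is larger than any given constant. Implied constants depend only on $X,F,\delta,s$.

### Step 0. Reductions and constants

Let $Z$ be the centre. By Fejér approximation on the torus $Z/(Z\cap\Gamma)$, we may decrease $\delta$ and assume that $|F|\le1$ and $F(zx)=\xi(z)F(x)$ for a character $\xi$ of this torus.

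If $\ker\xi$ has positive dimension, its identity component $Z_0$ is rational. Then $F$ descends to $G/Z_0\Gamma$, and induction on dimension applies. We may thus assume that $\dim Z=1$ and $\xi\ne1$. Then $\int F\,dm_X=0$, and $G/Z$ has step at most $s-1$. We use the notation of Lemma 2.

Take $(\phi_i)_{i\ge1}$ dense in the unit ball of $C(X,\mathbb R)$. For a signed measure $\mu$ put
$$\|\mu\|^2=\sum_i2^{-i}\Big|\int\phi_i\,d\mu\Big|^2 .$$
This norm comes from an inner product, is at most the total variation, and metrizes weak convergence of probability measures. Define a norm on measures on $\bar X$ in the same way. Write $[x]$ for the point mass at $x$.

Choose $\eta>0$ so small that the compact set $U=\{u:|\log u|=\eta\}$ misses $\ker\xi$ and no $u\in U$ fixes a point of $X$. By Lemma 2 and compactness, there is $\sigma>0$ such that every probability measure $\mu$ satisfies
$$\Big|\int F\,d\mu\Big|\ge\frac\delta4\ \text{ and }\ \|\pi\mu-m_{\bar X}\|\le\sigma\quad\Longrightarrow\quad\|u\mu-\mu\|>\sigma\ \text{ for all }u\in U. \tag{2}$$
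By uniform continuity, there are $\rho\in(0,\sigma/4)$, $\omega\in(0,\eta)$ and a finite partition $\mathcal C$ of $X$ with the following properties.

* **(P1)** If $u\in U$ and $\mu,\mu'$ are probability measures with $\|\mu-\mu'\|\le\rho$, then $\|u\mu-u\mu'\|\le\sigma/4$.
* **(P2)** If $u\in U\cup\{1\}$ and $|\log v-\log u|\le\omega$, then $\|[vx]-[ux]\|\le\sigma/4$ for all $x$.
* **(P3)** If $u\in U$ and $|\log v-\log u|\le\omega$, then $x$ and $vx$ lie in different cells of $\mathcal C$ for all $x$.

Now let $g$ be as in the theorem, and put
$$x_n=g(n)\Gamma,\qquad \bar x_n=\pi(x_n),\qquad \mu_{n,\ell}=\frac1\ell\sum_{0\le h<\ell}[x_{n+h}].$$
Let $\mathbb E_n$ denote the average over $0\le n<N$. Multiplying $F$ by a unimodular constant does not affect (2), so we may assume $\mathbb E_n\operatorname{Re}F(x_n)\ge\delta$.

### Step 1. Equidistribution in the base on short intervals

Let $\tau=\delta\sigma/4$. We find a constant $H$ such that either the conclusion of the theorem holds or
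$$\mathbb E_nz_n\le\tau,\qquad\text{where } z_n=\|\pi\mu_{n,H}-m_{\bar X}\|. \tag{3}$$
If $\bar X$ is a point, take $H=1$. Otherwise put
$$\Psi(y,y')=\langle[y]-m_{\bar X},[y']-m_{\bar X}\rangle .$$
This function is continuous, symmetric, bounded by $4$, and has integral zero. Apply the induction hypothesis to $(\bar X^2,\Psi,\tau^2/4)$. It gives a finite set $\Xi'$ and a constant $C'$, with corresponding quantity $Q'$. Choose an integer $H>16|\Xi'|/\tau^2$.

Let $\mathcal H$ be the set of $0\le h<H$ with $|\mathbb E_n\Psi(\bar x_n,\bar x_{n+h})|\ge\tau^2/4$. If (3) fails, then
$$\tau^2<\mathbb E_nz_n^2=\frac1{H^2}\sum_{0\le h,h'<H}\mathbb E_n\Psi(\bar x_{n+h},\bar x_{n+h'})\le\frac{\tau^2}4+\frac{8H}N+\frac{8|\mathcal H|}H .$$
For large $N$ this gives $|\mathcal H|>|\Xi'|$. Hence two elements $h<h'$ of $\mathcal H$ produce the same character $(\chi_1,\chi_2)\in\Xi'$.

Lift $\chi_1,\chi_2$ to $G$ and put $P_i=\chi_i\circ g$. There are products $\mathcal D,\mathcal D'$, each of at most $2^{s-1}-1$ differences with steps at most $Q'$, such that
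$$\mathcal D\big(P_1(t)+P_2(t+h)\big)\quad\text{and}\quad\mathcal D'\big(P_1(t)+P_2(t+h')\big)$$
are $Q'$-flat. If $\chi_2=0$, the theorem holds with $\chi_1$.

Otherwise apply $\mathcal D'$ to the first polynomial and $\mathcal D$ to the second, subtract, and shift by $-h$. By (1), the two small parts are at most $e^{O(k)}Q'$ on $[-N,2^sN]$. Therefore $\mathcal D\mathcal D'\Delta_{h'-h}P_2$ is $e^{O(k)}Q'$-flat, and the theorem holds with $\chi_2$.

From now on we assume (3).

### Step 2. Starting points that are biased at all scales

Put $y_n=\operatorname{Re}F(x_n)-2z_n/\sigma$. Then $y_n\le1$ and $\mathbb E_ny_n\ge\delta/2$. Let $E_0$ be the set of $n\in[0,N)$ such that
$$\sum_{0\le h<\ell}y_{n+h}\ge\delta\ell/4\qquad\text{for all }1\le\ell\le N-n .$$
Moving from left to right, we can partition $[0,N)$ into singletons from $E_0$ and intervals on which $y$ has mean less than $\delta/4$. Hence $\delta N/2\le|E_0|+\delta N/4$.

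Let $N_1$ be the largest power of $2$ not exceeding $\delta N/8$, and let $E_1=E_0\cap[0,N-N_1]$. Then $|E_1|\ge\delta N/8$.

Fix a power of two $\ell_0\ge4H/\sigma$. Let $n\in E_1$ and $\ell_0\le\ell\le N_1$. The definition of $E_0$ gives
$$\Big|\int F\,d\mu_{n,\ell}\Big|\ge\frac\delta4,\qquad \frac1\ell\sum_{0\le h<\ell}z_{n+h}\le\frac\sigma2 .$$
The measures $\mu_{n,\ell}$ and $\frac1\ell\sum_{0\le h<\ell}\mu_{n+h,H}$ differ by at most $2H/\ell\le\sigma/2$ in total variation. So $\|\pi\mu_{n,\ell}-m_{\bar X}\|\le\sigma$, and (2) yields
$$\|u\mu_{n,\ell}-\mu_{n,\ell}\|>\sigma\qquad(n\in E_1,\ \ell_0\le\ell\le N_1,\ u\in U). \tag{4}$$

### Step 3. There are few exceptional windows

Put $d=sk$, and let $B$ be the least power of $2$ with $B\ge4d^2\eta/\omega$. Thus $B=O(k^2)$. A *window* is a pair of integers $(b,\ell)$ where $0\le b<2B$ and $\ell$ is a power of $2$ with $\ell_0\le\ell\le N_1/(2B)$. It is *exceptional for $n$* if
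$$\|\mu_{n+b\ell,\ell}-\mu_{n,\ell}\|>\rho .$$

For $n\in E_1$ these measures involve only points $x_j$ with $0\le j<N$. Apply Plancherel's theorem to each sequence $\phi_i(x_j)1_{[0,N)}(j)$ and sum with weights $2^{-i}$. For each $b$ this gives
$$\sum_{n\in E_1}\sum_\ell\|\mu_{n+b\ell,\ell}-\mu_{n,\ell}\|^2\le N\sup_{|\theta|\le1/2}\sum_\ell|e(b\ell\theta)-1|^2\Big|\frac1\ell\sum_{0\le h<\ell}e(h\theta)\Big|^2 .$$
Each summand on the right is at most $\min(4\pi B\ell|\theta|,\,2,\,1/(\ell|\theta|))^2$. Since $\ell$ runs over powers of $2$, their sum is $O(\log B)$.

Now sum over $b$. We obtain a set $E_2\subset E_1$ with $|E_2|\ge\delta N/16$, each of whose elements has at most
$$W=O(B\log B)=O(k^2\log k)$$
exceptional windows.

### Step 4. Pigeonholing

Label each $n\in E_2$ by three pieces of data:

* the class of $t\mapsto g(n+t)$ in Lemma 1, with $L=B\ell_0$ and tolerance $\omega/2$;
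* its set of exceptional windows;
* for each exceptional window $(b,\ell)$, the cell of $\mathcal C$ containing $x_{n+b\ell}$.

The number $\Lambda$ of labels satisfies
$$\Lambda\le(B\ell_0)^{O(k^2)}\,(1+2B|\mathcal C|\log_2N)^W\le\exp\big(O(k^2\log^2(k\log N))\big).$$
Take $C$ so large that $32\Lambda/\delta\le Q$. Some label occurs at least $\delta N/(16\Lambda)\ge2$ times. So there are $n<n'$ in $E_2$ with the same label and $n'-n\le32\Lambda/\delta\le Q$.

Lemma 1 gives a polynomial map $\varepsilon$ of degree $\le d$ with
$$x_{n'+h}=\varepsilon(h)x_{n+h}\quad(h\in\mathbb Z),\qquad|\log\varepsilon|\le\omega/2\ \text{ on }[0,B\ell_0].$$

### Step 5. The two orbits do not separate

We claim that $|\log\varepsilon|\le\eta$ on $[0,N_1]$. Otherwise let $t_*\in(B\ell_0,N_1)$ be the first positive time with $|\log\varepsilon(t_*)|=\eta$, and put $u=\varepsilon(t_*)\in U$.

Choose the power of two $\ell$ with $B\ell\le t_*<2B\ell$, and put $b=\lfloor t_*/\ell\rfloor-1$. Then $\ell\ge\ell_0$. Also $2B\ell\le N_1$, because $B\ell<N_1$ and both are powers of two. So $(b,\ell)$ is a window, and
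$$[b\ell,(b+1)\ell]\subset[t_*-2\ell,t_*].$$
By Markov's inequality, $|(\log\varepsilon)'|\le2d^2\eta/t_*\le\omega/(2\ell)$ on $[0,t_*]$. Consequently
$$|\log\varepsilon|\le\omega\ \text{ on }[0,\ell],\qquad|\log\varepsilon-\log u|\le\omega\ \text{ on }[b\ell,(b+1)\ell]. \tag{5}$$

By (5) and (P3), the points $x_{n+b\ell}$ and $x_{n'+b\ell}$ lie in different cells. Since $n$ and $n'$ have the same label, $(b,\ell)$ is exceptional for neither of them. Now
$$\begin{aligned}\|u\mu_{n,\ell}-\mu_{n,\ell}\|\le{}&\|u\mu_{n,\ell}-u\mu_{n+b\ell,\ell}\|+\|u\mu_{n+b\ell,\ell}-\mu_{n'+b\ell,\ell}\|\\&+\|\mu_{n'+b\ell,\ell}-\mu_{n',\ell}\|+\|\mu_{n',\ell}-\mu_{n,\ell}\|.\end{aligned}$$
The first term is at most $\sigma/4$ by (P1). The third is at most $\rho<\sigma/4$. The second and fourth are at most $\sigma/4$ by (5) and (P2). This contradicts (4) and proves the claim.

Finally, fix any nonzero horizontal character $\chi$, and put $R(t)=\chi(\varepsilon(t-n))$. Then $\deg R\le k$, and $\Delta_{n'-n}(\chi\circ g)-R$ is integer-valued on $\mathbb Z$. We have $R=O(1)$ on $[n,n+N_1]$, and $N_1\ge\delta N/16$. So (1) gives $|R|\le e^{O(k)}\le Q$ on $[0,N]$. Thus $\Delta_{n'-n}(\chi\circ g)$ is $Q$-flat. ∎

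## 4. Proof of Theorem A

In this section $M\to\infty$ and $\mathcal L=\log M$. Note that $j!=M^{o(1)}$ uniformly for $j\le\sqrt{\mathcal L}$.

**Lemma 3.** *Let $A$ be regular. Write $K=K(\mathcal L)$ and $\kappa=K+\mathcal LK'(\mathcal L)$. Fix $C_0\ge1$ and $0<\alpha<1$. The following hold uniformly for $M/C_0\le y\le C_0M$ and integers $0\le j\le\sqrt{\mathcal L}$.*

(a) *We have $|A(z)|\le M^{K+o(1)}$ for $|z-y|\le3y/4$, and $|A^{(j)}(y)|\le M^{K-j+o(1)}$.*

(b) *If $j\le\kappa+1-\alpha$, then*
$$A^{(j)}(y)=(1+o(1))\,M^K(y/M)^\kappa y^{-j}\,\kappa(\kappa-1)\cdots(\kappa-j+1)=M^{K-j+o(1)} .$$

*Proof.* Let $\varphi(w)=wK(w)$. Cauchy's estimates give $\kappa=\varphi'(\mathcal L)=o(\sqrt{\mathcal L})$, and $\varphi''=O(\mathcal L^{-1/2})$ within distance $\mathcal L/4$ of $\mathcal L$. Hence
$$\exp\varphi(\mathcal L+v)=(1+o(1))M^Ke^{\kappa v}\qquad(v\in\mathbb C,\ |v|\le\mathcal L^{1/5}).$$
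This gives the first part of (a). Cauchy's estimates give the second.

For (b), write $\exp\varphi(\log y+v)=M^K(y/M)^\kappa e^{\kappa v}\sum_{m\ge0}e_mv^m$. By the last display, $e_0=1+o(1)$ and $|e_m|\le2(2\mathcal L^{-1/5})^m$. Let $p(X)=X(X-1)\cdots(X-j+1)$. Then
$$y^jA^{(j)}(y)=p(\partial_v)A(ye^v)\big|_{v=0}=M^K(y/M)^\kappa\sum_me_m\,p^{(m)}(\kappa).$$
Since $\kappa-j+1\ge\alpha$, we have $0\le p^{(m)}(\kappa)\le S^mp(\kappa)$, where
$$S=\sum_{0\le i<j}(\kappa-i)^{-1}=O(\log\mathcal L).$$
The sum over $m$ is therefore $(1+o(1))p(\kappa)$. Finally, $\alpha\le p(\kappa)\le\kappa^j=M^{o(1)}$. ∎

**Lemma 4.** *Let $a_i$ be as in Theorem A, and let $b=\sum\lambda_ia_i$ with fixed real $\lambda_i$, not all zero. There are $\alpha>0$ and integers $j=j(M)\to\infty$, with $j\le\sqrt{\mathcal L}$, such that for large $M$*
$$M^{-2}\le|b^{(j)}(y)|\le M^{-\alpha/2}\qquad(M\le y\le2M).$$

*Proof.* Discard the terms with $\lambda_i=0$. Among the remaining $A_i$, let $A$ be the one whose exponent is eventually largest, and use the notation of Lemma 3. For $\beta>0$ and integers $\tau\ge0$ put
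$$c_{\beta,\tau}=\frac1{\tau!}\sum_{i:\,A_i=A,\ \beta_i=\beta}\lambda_ih_i^\tau .$$
The $h_i$ in each sum are distinct. By Vandermonde's determinant, some $c_{\beta,\tau}$ is nonzero. Fix the least $\tau$ for which this happens.

Choose $0<\alpha<1/2$ with $\kappa-K\ge2\alpha$ for large $M$. Put $J=\lceil K+\alpha\rceil$ and $j=J-\tau$. Then $J\le\kappa+1-\alpha$.

Expand each $A^{(j)}(\beta y+h_i)$ about $\beta y$ to order $\tau$. By Lemma 3(a), the remainders and the terms with smaller exponents contribute at most $M^{K-J-1+o(1)}$ to $b^{(j)}(y)$. By Lemma 3(b), $\beta^jA^{(J)}(\beta y)=(1+o(1))\beta^{\kappa-\tau}A^{(J)}(y)$. Thus
$$b^{(j)}(y)=A^{(J)}(y)\sum_\beta(1+o(1))c_{\beta,\tau}\beta^{\kappa-\tau}+O(M^{K-J-1+o(1)}).$$
Since $\kappa\to\infty$, the largest $\beta$ with $c_{\beta,\tau}\ne0$ dominates the sum. Also $\beta^\kappa=M^{o(1)}$. Hence $|b^{(j)}(y)|=M^{K-J+o(1)}$. The lemma follows because $-1-\alpha<K-J\le-\alpha$. ∎

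### Nilflows

Let $T_i^t=\exp(tV_i)$ on $G_i/\Gamma_i$. We may take $G_i$ connected and simply connected. Conjugating $\Gamma_i$, we may assume $x_i$ is the identity coset.

Replace $G_i$ by its smallest connected rational subgroup containing $\exp(\mathbb RV_i)$. Then $\chi(\exp V_i)\ne0$ for every nonzero horizontal character $\chi$, since $\ker\chi$ is a proper connected rational subgroup. By Green's criterion [AGH], this condition implies that the flow is minimal and uniquely ergodic. So $m_i$ is the Haar measure.

Let $X=\prod G_i/\Gamma_i$. Fix $F\in C(X)$, $\delta>0$ and $0<\theta\le1/2$, and put $N=\lfloor M^\theta\rfloor$. We show that for large $M$,
$$\Big|\frac1N\sum_{0\le n<N}F\big((T_i^{a_i(M+n)}x_i)_i\big)-\int F\,dm_X\Big|<2\delta. \tag{6}$$

Let $K_i$ be the exponent of $A_i$, and put $k=\lceil2\max_iK_i(\mathcal L)\rceil+8$. Let $p_i(t)$ be the degree $k$ Taylor polynomial of $a_i(M+t)$ at $t=0$. Lemma 3(a) and Cauchy's estimates on $|z-M|\le M/2$ give
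$$|a_i(M+t)-p_i(t)|\le M^{K_i(\mathcal L)+o(1)}(2/\sqrt M)^{k+1}\le M^{-4}\qquad(0\le t\le\sqrt M). \tag{7}$$

Suppose (6) fails. By (7) and uniform continuity of $F$, the map $g(t)=(\exp(p_i(t)V_i))_i$ satisfies the hypothesis of Theorem C. Indeed $k=o(\sqrt{\mathcal L}/\log\mathcal L)$, so $Q=M^{o(1)}\le N$.

The resulting character $\chi=(\chi_i)_i$ belongs to a finite set independent of $M$. We have $\chi\circ g=\sum\lambda_ip_i$, where the numbers $\lambda_i=\chi_i(\exp V_i)$ are not all zero. Write
$$\Delta_{q_1}\cdots\Delta_{q_\nu}(\chi\circ g)=I+R$$
as in the definition of flatness. Take $j$ from Lemma 4 for $b=\sum\lambda_ia_i$, and put
$$\Theta=\Delta_1^{j-\nu}\Delta_{q_1}\cdots\Delta_{q_\nu}b(M).$$

By the mean value theorem, $\Theta=q_1\cdots q_\nu\,b^{(j)}(y)$ for some $y\in[M,M+\sqrt M]$. Therefore
$$M^{-2}\le|\Theta|\le Q^\nu M^{-\alpha/2}<1/2. \tag{8}$$
On the other hand, (7) gives
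$$\Theta=\Delta_1^{j-\nu}I(0)+\Delta_1^{j-\nu}R(0)+O(2^jM^{-4}).$$
The first term is an integer. By Markov's inequality, the second is at most $Q(2k^2/N)^{j-\nu}$ in absolute value. This is at most $M^{-3}$, because $j\to\infty$ while $\nu$ is bounded. So $\Theta$ is within $2M^{-3}$ of an integer, contradicting (8). This proves (6).

Now take $\theta=1/(2D)$. If $1\le M\le L^D$, tile $[M,M+L)$ by consecutive intervals $[M',M'+\lfloor M'^\theta\rfloor)$ with $M'\ge\sqrt L$. This leaves $O(\sqrt L)$ points uncovered. Applying (6) to each tile proves the theorem for nilflows.

### Nilsystems

We use the standard lifting argument, as in [F1]. An orbit closure in a nilsystem embeds in the time-one map of a nilflow [L, §1.11]. So we may assume that $T_i$ is the time-one map of a nilflow $T_i^t$.

Consider the nilflow $(y,v)\mapsto(T_i^ty,v+t)$ on $X_i\times\mathbb T$. Let $\tilde m_i$ be the invariant probability measure on the orbit closure of $(x_i,0)$. The function
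$$\tilde f_i(y,v)=f_i(T_i^{-\{v\}}y)$$
is bounded, and is continuous off the $\tilde m_i$-null set $\{v=0\}$. It satisfies $\tilde f_i(T_i^tx_i,t)=f_i(T_i^{\lfloor t\rfloor}x_i)$. Averaging this identity over $t$ gives $\int\tilde f_i\,d\tilde m_i=\int f_i\,dm_i$.

The nilflow case gives weak convergence of the empirical measures to $\bigotimes\tilde m_i$. Weak convergence applies to bounded, almost everywhere continuous functions. Applying it to $\bigotimes\tilde f_i$ completes the proof. ∎

## 5. Proof of Theorem B

Write $a=a_c$. In Lemma 3 we now have $K=\log^cM$ and $\kappa=(1+c)K$. We use two classical estimates.

**Van der Corput's test** [T, Theorems 5.9–5.13]. If $j\ge2$ and $0<\Lambda\le|f^{(j)}|\le H\Lambda$ on an interval $I$ of length at most $M$, then
$$\sum_{n\in I}e(f(n))\ll H^{2^{2-j}}M\Lambda^{1/(2^j-2)}+M^{1-2^{2-j}}\Lambda^{-1/(2^j-2)} .$$

**Karatsuba's theorem** [Ka, Theorem 1; BP, Lemma 10]. Fix $0<\delta_0<1$ and $0<\theta_1<\theta_2<\theta_3<1$. Let $k\ge3$, and let $S\subset\{1,\dots,k-1\}$ with $|S|\ge\delta_0k$. Suppose that on $[M,2M]$
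$$|f^{(k)}|/k!\le M^{-\theta_3k},\qquad M^{-\theta_2j}\le|f^{(j)}|/j!\le M^{-\theta_1j}\quad(j\in S).$$
Then $\sum_{M<n\le2M}e(f(n))\ll M^{1-c_1/k^2}$. Both $c_1>0$ and the implied constant depend only on $\delta_0$ and the $\theta_i$.

The restriction $c<1/7$ in [DMW] comes from very small frequencies, which the estimate of [BP] does not cover. We reach them by letting the number of derivatives depend on the frequency.

**Lemma 5.** *For every $D$, uniformly for intervals $I\subset(M,2M]$, $v\in[0,1]$ and $M^{1/2}/a(M)\le|\xi|\le M$,*
$$\sum_{n\in I}e(\xi a(n+v))\ll_{c,D}M(\log M)^{-D}.$$

*Proof.* Define $\lambda$ by $|\xi|a(M)=M^\lambda$, so that $1/2\le\lambda\le K+1$. Put $f(y)=\xi a(y+v)$. By Lemma 3, uniformly on $[M,2M]$,
$$|f^{(j)}|/j!\le M^{\lambda-j+o(1)}\quad(j\le\sqrt{\log M}),\qquad|f^{(j)}|/j!=M^{\lambda-j+o(1)}\quad(j\le\kappa).$$
The $o(1)$ terms do not depend on $\xi$.

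Suppose $\lambda\le40/c$. Take $j=\lfloor\lambda+3/2\rfloor$, which is bounded and at least $2$. Van der Corput's test applies with $H=M^{o(1)}$ and $M^{-3/2-o(1)}\le\Lambda\le M^{-1/2+o(1)}$. It saves a fixed power of $M$, since $2^{2-j}(2^j-2)\ge2>3/2$.

Suppose $\lambda>40/c$. Take $k=\lceil4\lambda\rceil$, and let $S$ be the set of integers in $[(1+c/4)\lambda,(1+c/2)\lambda]$. Then $|S|\ge c\lambda/4-1\ge ck/20$. For large $M$ we have $k\le\sqrt{\log M}$, and every $j\in S$ satisfies
$$2\le j\le\kappa,\qquad \frac c{4+c}\le\frac{j-\lambda}j\le\frac c{2+c}.$$
So Karatsuba's theorem applies with the fixed parameters
$$(\delta_0,\theta_1,\theta_2,\theta_3)=(c/20,\ c/5,\ 1/4,\ 1/2).$$
It also applies to $f(y)+\beta y$ for every real $\beta$, since only derivatives of order at least $2$ occur. Completing the sum over $I$ costs a factor $O(\log M)$. As $k\ll\log^cM$, we obtain the bound
$$O\big(M\log M\cdot\exp(-c_2(\log M)^{1-2c})\big)$$
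for some $c_2>0$. This suffices because $c<1/2$. ∎

### Proof of part 1

As in [DMW], we compare with smoothly weighted Birkhoff averages. Put
$$\mathsf A_Nf=\frac1N\sum_{n=1}^Nf\circ T^{t_n},\qquad\mathsf B_Nf=\frac1N\int_1^{N+1}f\circ T^{\lfloor a(t)\rfloor}\,dt .$$
We claim that for every $D$, uniformly for $|\xi|\le1/2$, $v\in[0,1]$ and intervals $I\subset(M,2M]$,
$$\sum_{n\in I}\Big(e(\xi\lfloor a(n)\rfloor)-e(\xi\lfloor a(n+v)\rfloor)\Big)\ll_DM(\log M)^{-D}. \tag{9}$$
If $|\xi|<M^{1/2}/a(M)$, each term is at most $M^{-1/2+o(1)}$ in absolute value, by Lemma 3(a).

Otherwise we bound the two sums separately. Put $R=\lceil\log^DM\rceil$ and write $e(\xi\lfloor y\rfloor)=e(\xi y)e(-\xi\{y\})$. Replace $e(-\xi\{y\})$ by its Fejér mean of order $R^2$. The error is $O(1)$ everywhere, and is $O(1/R)$ when $y$ is at distance at least $1/R$ from $\mathbb Z$.

By the Erdős–Turán inequality and Lemma 5, only $O(M/R)$ of the values $a(n+v)$ are closer than $1/R$ to $\mathbb Z$. What remains is a combination, with coefficients bounded by $1$, of $O(R^2)$ sums with frequencies $\xi+m$, where $|m|\le R^2$. Since $|\xi+m|\ge|\xi|$, Lemma 5 with exponent $3D$ applies to each. This proves (9).

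Integrate (9) over $v$ and sum over dyadic $M\ge\sqrt N$, bounding the first $O(\sqrt N)$ terms trivially. The spectral theorem gives $\|\mathsf A_N-\mathsf B_N\|_{2\to2}\ll_D(\log N)^{-D}$ for every $D$. Also $\|\mathsf A_N-\mathsf B_N\|_{1\to1}\le2$.

We may assume $1<p\le2$. By interpolation,
$$\|\mathsf A_N-\mathsf B_N\|_{p\to p}\ll_p(\log N)^{-2}.$$
For each $\gamma>1$ this is summable over $N=\lfloor\gamma^i\rfloor$. So $\mathsf A_Nf-\mathsf B_Nf\to0$ almost everywhere along that sequence.

The substitution $y=a(t)$ writes $\mathsf B_Nf$ as an average of $f\circ T^{\lfloor y\rfloor}$ with weight $(a^{-1})'(y)$. This weight is positive, is eventually decreasing, and has divergent integral. By Birkhoff's theorem and partial integration, $\mathsf B_Nf$ converges almost everywhere to the Birkhoff limit.

Hence so does $\mathsf A_Nf$ along $\lfloor\gamma^i\rfloor$. For $f\ge0$ the sums $N\mathsf A_Nf$ increase with $N$, so letting $\gamma\downarrow1$ along a sequence gives convergence along all $N$. The general case follows by linearity. ∎

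### Proof of part 2

It suffices to show that for $f_1,\dots,f_r\in L^\infty(\mu)$,
$$\frac1N\sum_{n\le N}\prod_{i=1}^rf_i(T^{t_{n+i}}x)\to\prod_{i=1}^r\int f_i\,d\mu\quad\text{almost everywhere.} \tag{10}$$
Indeed, we can then let the $f_i$ range over the countably many monomials in $f$ and $\bar f$.

Suppose each $f_i$ is replaced by $f_i'$, with all functions bounded by $C_0$. By part 1, the change in the averages has upper limit at most $C_0^{r-1}\sum\|f_i-f_i'\|_1$ almost everywhere. So (10) is preserved under uniformly bounded $L^1$ limits.

Let $\Pi$ be the Pinsker $\sigma$-algebra. If all $f_i$ are $\Pi$-measurable, approximate them by continuous functions on a nilsystem factor. An ergodic nilsystem is uniquely ergodic, so Theorem A gives (10).

For the general case we use the method of Derrien and Lesigne [DL]. By the Rokhlin–Sinai theorem [RS], there is a decreasing family of $\sigma$-algebras $\mathcal A_m=T^{-m}\mathcal A_0$, $m\in\mathbb Z$, which generates the full $\sigma$-algebra and has intersection $\Pi$. By martingale convergence, $f_i$ is the bounded $L^1$ limit, as $m\to\infty$, of
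$$\mathbb E(f_i|\Pi)+\big(\mathbb E(f_i|\mathcal A_{-m})-\mathbb E(f_i|\mathcal A_m)\big).$$
Fix $m$ and expand the product. We may then assume that each $f_i$ is of one of two types: it is $\Pi$-measurable, or it is $\mathcal A_{-m}$-measurable with $\mathbb E(f_i|\mathcal A_m)=0$. We may also assume that the second type occurs, first at the index $i_0$. The right side of (10) is then zero.

Put $Y_n=\prod_if_i\circ T^{t_{n+i}}$ and $\mathcal F_n=\mathcal A_{t_{n+i_0}+m}$. For large $n$ the gaps $t_{n+1}-t_n$ exceed $2m$. Then all factors of $Y_n$ except the one with index $i_0$ are $\mathcal F_n$-measurable, and so is $Y_{n'}$ for every $n'>n$. The remaining factor has conditional expectation zero, so $\mathbb E(Y_n|\mathcal F_n)=0$.

The $Y_n$ are therefore uniformly bounded and, for large $n$, pairwise orthogonal. By the strong law for orthogonal sequences, their averages tend to zero almost everywhere. This proves (10). ∎
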